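\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bO}{\bar\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lb}[2]{\{{#1}\,{}_\lambda\,{#2}\}}

\title{The local structure of Hamiltonian operators\\ of arbitrary order and corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an analytic Hamiltonian differential operator in one space variable,
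of any order, with any number of components, and of any corank $r$. We prove
that, near a generic jet, the symplectic leaves of $P$ are labelled by the
solutions of a canonical involutive system of PDEs with at most $r$ independent
variables. The Jacobi identity reduces to one equation for a 3-form, and $P$ is
a Dirac reduction of a first-order bracket, the current algebra of a Courant
algebroid over this system. Every system of hydrodynamic type with two distinct
characteristic speeds arises, modulo shifts of time, from a degenerate
homogeneous third-order operator. Operators of corank one have a complete family
of local Casimirs, while operators of corank two may have none.
\\[1mm]
\noindent MSC 2020: 37K06, 53D17, 58A15, 17B69.
\\[1mm]
\noindent Keywords: Hamiltonian Operator, Symplectic Leaf, Involutive System,
Courant Algebroid, Dirac Reduction.
\end{abstract}

\tableofcontents

\section{Introduction}

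The subject of this paper is the general Hamiltonian operator in one space
variable,
\[
P^{ij}=\sum_k P^{ij}_k(x,u,u_x,u_{xx},\dots)\,D^k,\qquad D=\frac d{dx},
\]
where $u=(u^1,\dots,u^n)$. Thus $P$ is skew-adjoint, and the bracket
$\{F,G\}=\int\frac{\delta F}{\delta u}P\frac{\delta G}{\delta u}\,dx$ obeys
the Jacobi identity. We assume nothing about the order, homogeneity or leading
coefficient of $P$. The \emph{corank} $r$ is $n$ minus the rank of $P$ over the
skew field of fractions of scalar differential operators. An invertible leading
coefficient forces $r=0$. For $r>0$ the kernel of $P$ contains $r$ arbitrary
functions of $x$.

Near a generic point, a finite-dimensional Poisson bracket can be made constant,
and its leaves are level sets of Casimirs \cite{W}. The corresponding problem
for differential operators has been studied class by class. Scalar operators of
low order are treated in \cite{O,DKW}. Homogeneous operators with non-degenerate
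metric were introduced by Dubrovin and Novikov \cite{DN}, and Getzler \cite{Ge}
proved a Darboux theorem for formal deformations of the first-order ones. In
order three, the work of Potemin, Doyle and Balandin \cite{P,Do,BP} led
Ferapontov, Pavlov and Vitolo \cite{FPV} to the algebraic form
\begin{equation}\label{FPV}
\phi_{\beta\gamma}A^\beta\wedge A^\gamma=0
\end{equation}
of the Jacobi identity, and to a classification for $n\le4$. Casati and Vitolo
\cite{CV} have recently established the factorisation $P=DQD$ in all orders
$\ge2$, again for non-degenerate metrics. The results on degenerate operators
that we know of concern the first order, and mostly few components
\cite{Gr,Sa,DRV}.

We obtain a structure theorem that covers all Hamiltonian operators. Everything
below is local and complex analytic, and `generic' refers to an open dense
subset of the infinite jet space. Let $\cD$ be the distribution on the jet space
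spanned by $D$ and the evolutionary vector fields $X_{P\psi}$, where $\psi$ is
an arbitrary covector. Its annihilator $N$ is the \emph{conormal module}. Let
$\Z$ consist of those $X\in\cD$ that are \emph{locally finite} on $N$: for each
$\theta\in N$, the Lie derivatives $L_X^k\theta$, $k\ge0$, span a
finite-dimensional space over the field of functions.

\medskip
\noindent{\bf Symplectic leaves (Theorem \ref{leaves})}: {\it Near a generic
jet, the quotient of the jet space by $\Z$ is the infinite prolongation of an
involutive system $\E$ of PDEs for functions $w(y^1,\dots,y^m)$, where
$m\le r$. Its general solution depends on $r$ functions of one variable, and its
solutions label the local symplectic leaves of $P$.}

\medskip
We call $\E$ the \emph{hidden system} of $P$, and denote its total derivatives
by $D_i$. Consider curves $y(x)$ drawn on solutions of $\E$, together with
further fields $p_1,\dots,p_m$ and $J_1,\dots,J_s$. Let $T$ be a 3-form in the
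$dy^i$ and in $s$ constant 1-forms $c^\alpha$, whose coefficients depend on $y$,
$w$ and derivatives of $w$. In the notation $\lb{u^i}{u^j}=P^{ji}(\lambda)$ of
\cite{BDK}, put
\begin{equation}\label{model}
\begin{aligned}
\lb{p_i}{f}&=D_if,\qquad \lb{J_\alpha}{f}=\lb fg=0,\\
\lb{p_i}{p_j}&=T_{ijl}\,y^l_x+T_{ij\gamma}J_\gamma,\\
\lb{p_i}{J_\beta}&=T_{i\beta l}\,y^l_x+T_{i\beta\gamma}J_\gamma,\\
\lb{J_\alpha}{J_\beta}&=T_{\alpha\beta l}\,y^l_x+T_{\alpha\beta\gamma}J_\gamma
+\delta_{\alpha\beta}\lambda,
\end{aligned}
\end{equation}
where $f,g$ are functions of $y$, $w$ and derivatives of $w$. This is a Poisson
bracket when $T$ satisfies the \emph{master equation}
\begin{equation}\label{master}
dT=\frac12\sum_\alpha T_\alpha\wedge T_\alpha,\qquad
T_\alpha=\frac{\partial T}{\partial c^\alpha},
\end{equation}
in which $d=dy^i\wedge D_i$.

\medskip
\noindent{\bf Normal form (Theorems \ref{general} and \ref{dirac})}: {\it Near a
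generic jet, every Hamiltonian operator is a Dirac reduction of the direct sum
of finitely many canonical pairs and a bracket \eqref{model} built on its hidden
system.}

\medskip
The bound $m\le r$ is sharp. Already for homogeneous third-order operators the
hidden system can be an essentially arbitrary system of hydrodynamic type. So
the algebraic picture of \cite{FPV} has no analogue for degenerate metrics, and
a PDE has to be part of any normal form.

Several ingredients have antecedents. Chrastinov\'a and Tryhuk \cite{CT} show
that a Frobenius (`flat') submodule of the contact forms of a differential
equation is induced from another equation. The point of Section \ref{sec:cf} is
that for $N$ there is a canonical such equation, with at most $r$ independent
variables. For $r=1$ this reduction goes back to Lie's theorem on systems of
class one, see \cite{K}. Our proof uses Gabber's theorem \cite{Ga} and a descent
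modelled on shearing transformations for linear ODEs \cite{Mo}. Brackets of type
\eqref{model} on a fixed manifold are the current algebras of Courant algebroids
\cite{AS,Br,R}, and \eqref{master} is a compact form of the structure equations
of a regular Courant algebroid \cite{CSX}. A weak form of the Courant axioms for
local Poisson brackets was found in \cite{EZ}. The deformation of Cauchy curves
used in our examples is Dirac's many-fingered time \cite{Di}.

Section \ref{sec:ex} contains examples. In Section \ref{sec:cf} we bring the
conormal module to a canonical form, and in Section \ref{sec:pde} we construct
the hidden system. The normal form is proved in Section \ref{sec:class}.

\section{Examples}\label{sec:ex}

\noindent{\bf Example 1: non-degenerate third-order operators.} Let
$A^1,\dots,A^n$ be constant 2-forms on $\C^{n+1}$, and let $\phi$ be a
non-degenerate symmetric matrix. Take $\C^{3n}$ with coordinates
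$b^i,\bar b_i,c_\beta$ and the quadratic form
$2b^i\bar b_i-\phi^{\beta\gamma}c_\beta c_\gamma$, which replaces
$\sum(c^\alpha)^2$. Put
\[
B=(b^1+u^1dx,\dots,b^n+u^ndx,\ dx),\qquad
T=\bar b_i\wedge du^i\wedge dx+c_\beta\wedge A^\beta(B).
\]
Then $dT=\partial T/\partial b^i\wedge\partial T/\partial\bar b_i$, so the master
equation is exactly \eqref{FPV}. Write
$A^\beta(B)=A^\beta(b)+dx\wedge\Psi^\beta_i(u)b^i$ and assume $\det\Psi\ne0$. In
Theorem \ref{general}, with $N=0$, the vector $\xi=P\psi$ is found from
$\bar b=\psi$, $\bar b_x=\Psi^tc$, $c_x=\phi\Psi b$, $b_x=\xi$. This gives the
operators $P=D\Psi^{-1}\phi^{-1}D(\Psi^t)^{-1}D$ of \cite{BP,FPV}.

\medskip
The next examples have a distinguished field $p$. Only the row and the column of
$p$ are non-zero, $P^{pp}=0$, and the coefficients do not involve $p$. Let $X_f$
be the evolutionary field obtained by applying the column to a function $f(x)$.
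Testing the Jacobi identity on linear functionals shows that $P$ is Hamiltonian
if and only if all $X_f$ commute. A subscript $j$ denotes the $j$-th derivative
in $x$.

\medskip
\noindent{\bf Example 2: plane curves.} Take fields $(y,w,p)$ with $P^{yp}=1$,
$P^{wp}=w_x/y_x$. Using $w_y=w_x/y_x$, $w_{yy},\dots$ as coordinates, we get
$X_f=fD_y+\sum_{j\ge1}f_j\,\partial/\partial y_j$, and these fields commute. Here
$r=m=1$, and the solutions of $\E$ are arbitrary functions $w(y)$. The direct
sum of $r$ copies of this operator has $m=r$.

\medskip
\noindent{\bf Example 3: evolutionary systems.} Consider an $r$-component system
\begin{equation}\label{evol}
w_t=F(x,t,w,w'),\qquad w'=\partial w/\partial x,
\end{equation}
with total derivatives $D_t$ and $D'$. On a curve $t=t(x)$ we have
$w_x=w'+t_xF$. Near $t_x=0$ this determines $w'$. Take fields $(t,w,p)$ and set
$P^{tp}=1$, $P^{wp}=F$. In the coordinates $x,t,w,w',w'',\dots$, $t_j$, $p_j$,
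\[
D=D'+t_1D_t+\sum_{j\ge1}t_{j+1}\frac\partial{\partial t_j}
+\sum_{j\ge0}p_{j+1}\frac\partial{\partial p_j},\qquad
X_f=fD_t+\sum_{j\ge1}f_j\frac\partial{\partial t_j}.
\]
So $P$ is Hamiltonian of corank $r$, and $\cD$ is spanned by $D'$, $D_t$ and the
locally finite fields $\partial/\partial t_j$, $\partial/\partial p_j$. On
contact forms, $\alpha D'+\beta D_t$ raises the order by one, with leading matrix
$\alpha+\beta\,\partial F/\partial w'$. If $\partial F/\partial w'$ has two
distinct eigenvalues, this matrix is nilpotent only for $\alpha=\beta=0$. The
hidden system is then \eqref{evol} itself.

\medskip
\noindent{\bf Example 4: degenerate homogeneous operators.} For a system of
hydrodynamic type, $F=A(w)w'$, use the field $a=t_x$ and replace $f$ by
$D^{k-1}f$:
\[
P^{ap}=D^k,\qquad P^{wp}=A(1+aA)^{-1}w_x\,D^{k-1}.
\]
The fields $X_f$ still commute, so this is a homogeneous Hamiltonian operator of
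order $k$, with metric of rank two. If $A$ has two distinct eigenvalues, the
same argument shows that its hidden system is $w_t=A(w)w'$ modulo shifts of $t$.
This works for every $k\ge1$, in particular for $k=3$.

\medskip
\noindent{\bf Example 5: no Casimirs.} Example 3 applied to $w_t=v$,
$v_t=w'-w^2$ gives a polynomial operator of corank two on the fields
$(t,w,v,p)$:
\[
P^{tp}=1,\qquad P^{wp}=v,\qquad P^{vp}=w_x-vt_x-w^2.
\]
The derivatives $D_t$ and $D'$ raise the order in $t$ by one and by two. Hence no
non-zero combination of them is locally finite, and the hidden system is
$w'=w_{tt}+w^2$. The characteristic $\chi(x,t,w,w_t,\dots)$ of a conservation law
satisfies $D'\chi+D_t^2\chi+2w\chi=0$. The highest derivative in this equation
shows that $\chi=\chi(x,t)$, and the coefficient of $w$ then gives $\chi=0$. By
Theorem \ref{leaves}(c), this degenerate operator has no non-constant local
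Casimir.

\section{Canonical form of the conormal module}\label{sec:cf}

Let $U$ be the preimage, in the infinite jet space, of a connected open subset
of a finite jet space. We shall shrink $U$ finitely many times. As the initial
$U$ is arbitrary, our conclusions hold near a generic jet. Let $\A$ be the ring
of analytic functions of finite order on $U$, let $K$ be its field of fractions,
and let $\Omega$ be the module of 1-forms. The field $D$ acts on forms by the Lie
derivative. The \emph{vertical} forms, those that vanish on $D$, make up a free
$\A[D]$-module $\Omega_v$ with basis $\delta u^i=du^i-u^i_xdx$. We identify them
with rows of differential operators by $\theta(\xi)=\theta(X_\xi)$.

The ring $K[D]$ is Euclidean. Hence, after shrinking $U$,
\begin{equation}\label{diag}
P=L\;\mathrm{diag}(\ell_1,\dots,\ell_{n-r},0,\dots,0)\;L',
\end{equation}
where $L,L'$ are invertible over $\A[D]$ and the $\ell_i\in\A[D]$ are monic. The
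rows $\eta_1,\dots,\eta_{n-r}$, $\theta_1,\dots,\theta_r$ of $L^{-1}$ form a basis
of $\Omega_v$. Let $R$ consist of the first $n-r$ columns of $L$. Monic linear
ODEs are always solvable. Therefore, along any analytic or formal germ $u(x)$,
possibly depending on a parameter,
\begin{equation}\label{solv}
P\psi=\xi\ \text{ is solvable}\iff\theta_1(\xi)=\dots=\theta_r(\xi)=0.
\end{equation}
Thus $N$ is freely generated by the $\theta_a$ over $\A[D]$. Any finite number of
components of a vector annihilating $N$ can be matched by a combination of $D$
and $X_{P\psi}$, with $\psi$ polynomial in $x$. We take $\cD$ to be the full
annihilator of $N$. Since $P$ is Hamiltonian, the fields $X_{P\psi}$ are closed
under commutators. They also commute with $D$, so $dN\subset N\wedge\Omega$.
Hence $d$ descends to the exterior algebra of
\[
\bO=\Omega/N=\A\,dx\oplus\bO_v,\qquad \bO_v=\Omega_v/N=\textstyle\bigoplus_i\A[D]\eta_i .
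\]

In the rest of this section $r\ge1$, and all coefficients are taken in $K$. For
any basis $\theta_a$ of $N$ write
$d\theta_a\equiv\sum\gamma_{abj}\wedge D^j\theta_b$ modulo $N\wedge N$, with
finitely many $\gamma_{abj}\in\bO$. Applying $D^k$ we find, for $X\in\cD$,
\begin{equation}\label{action}
L_XD^k\theta_a=\sum_{b,j,l}\binom kl\,(D^l\gamma_{abj})(X)\;D^{k+j-l}\theta_b .
\end{equation}
Note that $L_{fX}=fL_X$ on $N$.

\begin{lemma}\label{nonchar}
Let $N_0$ be a finite-dimensional subspace generating $N$ over $K[D]$, and put
$N_{k+1}=N_k+\sum_{X\in\cD}L_XN_k$. For large $k$ the space $N_k/N_{k-1}$ has
dimension $r$, and $D$ maps it bijectively onto $N_{k+1}/N_k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{nonchar}]
Choose jet coordinates $t^1,t^2,\dots$ whose differentials form a basis of
$\bO$. The dual fields $\partial_i\in\cD$ commute, and there is $\mu$ such that
those with $i>\mu$ annihilate a basis of $N_0$. So the $N_k$ form a good
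filtration of $N$ as a module over $K[\partial_1,\dots,\partial_\mu]$. A field
$X\in\cD$ acts on the $K[\tau_1,\dots,\tau_\mu]$-module $\gr N$ as
$\sum_{i\le\mu}X(t^i)\tau_i$. By \eqref{action}, $\dim N_k=O(k)$. Hence the
support of $\gr N$ over the algebraic closure $\bar K$ is a finite union of
lines. Let $(\kappa_i)$ span one of them, with $\kappa_1=1$, say.

We use Gabber's theorem \cite{Ga}: for a module with a good filtration over a
filtered $\mathbb Q$-algebra whose graded algebra is commutative and Noetherian,
every minimal prime over the annihilator of the graded module is closed under
the Poisson bracket. The bracket of $\tau_i-\kappa_i\tau_1$ and
$\tau_j-\kappa_j\tau_1$ is a multiple of $\tau_1$, so it must vanish. Increasing
$\mu$ only appends zeros to $(\kappa_i)$. Thus all the fields
$\partial_i-\kappa_i\partial_1$ commute, and $\kappa=\sum\kappa_idt^i$ satisfies
$\kappa\wedge d\kappa=0$.

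Suppose that $\kappa(D)=0$. Then $\kappa\in\bar K\otimes\bO_v$, and
$D\kappa=i_Dd\kappa$ is proportional to $\kappa$. This is impossible in a free
$\bar K[D]$-module. So the symbol of $D$ vanishes on no line of the support, and
its kernel and cokernel on $\gr N$ are finite-dimensional. This proves
bijectivity. Finally, for large $k$, a lifted basis of $N_k/N_{k-1}$ freely
generates a $K[D]$-submodule of finite codimension in $N$, so it has $r$
elements.
\end{proof}

A \emph{weighted basis} of $N$ is a $K[D]$-basis $\theta_a$ together with real
numbers $d_a$. Giving $D^j\theta_a$ the weight $j+d_a$ defines a filtration of
$N$. Its graded module is $V=\bigoplus K[\zeta]\theta_a$, where $\zeta$ stands for
$D$. Give $\gamma_{abj}$ the weight $j+d_b-d_a$, and call the basis
\emph{admissible} if all non-zero $\gamma_{abj}$ have weight at most one.

The \emph{order} of $X\in\cD$ is the least $\rho\ge0$ such that $L_X$ raises
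weights by at most $\rho$. For an admissible basis, the terms of \eqref{action}
with $l\ge1$ do not raise weights. Therefore
\begin{equation}\label{order}
\ord X=\max\bigl(\{0\}\cup\{j+d_b-d_a:\ \gamma_{abj}(X)\ne0\}\bigr).
\end{equation}
If $\ord X\le\rho$, then $L_X$ induces a map $X_{(\rho)}:V\to V$ of degree $\rho$,
the \emph{symbol}. It is $K[\zeta]$-linear for $\rho>0$, and additive for
$\rho=0$.

\begin{definition}
An admissible basis is \emph{canonical} if no non-zero symbol of positive degree
is nilpotent.
\end{definition}

\begin{theorem}\label{canon}
The module $N$ has a canonical basis. For such a basis $\Z$ is the set of fields
of order zero. It has codimension $m\le r$ in $\cD$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{canon}]
{\bf Step 1: an admissible basis.} With $N_k$ as in Lemma \ref{nonchar}, put
\[
N'_k=\{\theta:\ D^j\theta\in N_{k+j}\ \text{for all large }j\},\qquad k\in\mathbb Z.
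\]
These are $K$-subspaces, and $N'_k=N_k$ for large $k$. Moreover,
$D\theta\in N'_{k+1}$ if and only if $\theta\in N'_k$. Their intersection is
finite-dimensional and $D$-stable, hence zero. So the associated graded module
is finitely generated and torsion-free over $K[\zeta]$. It is therefore free, and
a homogeneous basis lifts to a weighted basis defining the filtration $N'$. The
fields $D$ and $X_{P\psi}$ commute with $D$, so they map $N'_k$ to $N'_{k+1}$.
Thus the $\gamma_{abj}$ of weight $>1$ vanish on these fields, and are zero.

\medskip
\noindent{\bf Step 2: the algebra of symbols.} Fix any admissible basis. Let
$\cD_0$ be the space of fields of order zero, and let $m$ be its codimension,
which is finite by \eqref{order}. Since
\[
[X_{(\rho)},Y_{(\rho')}]=[X,Y]_{(\rho+\rho')},
\]
the symbols of positive degree span an $m$-dimensional nilpotent Lie algebra
$\mathfrak g=\bigoplus_{0<\rho\le1}\mathfrak g_\rho$ over $K$. By Lie's theorem it
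is triangular over the field of Puiseux series in $\zeta$ with coefficients in
$\bar K$. Let $\lambda_1,\dots,\lambda_r$ be the diagonal entries. By homogeneity,
the eigenvalues of an element of $\mathfrak g_\rho$ lie in $\bar K\zeta^\rho$, and
they vanish for irrational $\rho$. So
\[
\lambda_a=\sum_{\rho\in(0,1]\cap\mathbb Q}\lambda_{a\rho}\,\zeta^\rho,\qquad
\lambda_{a\rho}:\mathfrak g_\rho\to\bar K .
\]
The nilpotent elements of $\mathfrak g$ form a graded ideal $\mathfrak n$, the
common kernel of the $\lambda_{a\rho}$.

We claim that $\codim\mathfrak n\le r$. The collection $\{\lambda_a\}$ is
invariant under automorphisms over $K(\zeta)$. In particular, the span of the
$\lambda_{a\rho}$ is defined over $K$, so its dimension is $\codim\mathfrak n$. Let
$q$ be the least common denominator of the exponents occurring in $\lambda_a$.
Then $\lambda_a$ has at most $q$ non-zero coefficients. On the other hand,
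multiplying $\zeta^{1/q}$ by the $q$-th roots of unity produces $q$ distinct
members of the collection, whose coefficients are proportional to those of
$\lambda_a$. Summing over these orbits proves the claim.

\medskip
\noindent{\bf Step 3: lowering the orders.} Put
\[
I=\int_0^1\codim\{X\in\cD:\ \ord X<\rho\}\,d\rho .
\]
We show that, if $\mathfrak n\ne0$, there is an admissible basis with smaller $I$
and no larger $m$.

First, all symbols normalise $\mathfrak n$. Only degree zero needs an argument.
The commutator with $X_{(0)}$ preserves $\mathfrak g$, and is a derivation
$\partial$ of the ring generated by $K$ and $\mathfrak g$. This ring is
triangular, so its nilpotent elements form an ideal. If $a^r=0$, then
$0=\partial^r(a^r)\equiv r!\,(\partial a)^r$ modulo this ideal. Hence $\partial a$
is nilpotent.

It follows that all symbols preserve the graded submodules
$V^i=\{v\in V:\mathfrak n^iv=0\}$, where $\mathfrak n^i$ denotes products of $i$
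elements. We have $V^r=V$, and the quotients $V^i/V^{i-1}$ are torsion-free.
Choose a homogeneous basis of $V$ adapted to this flag, and lift it to a
weighted basis $\theta_a$ of $N$. The filtration is unchanged. Let $i(a)$ be the
least $i$ with $\theta_a\in V^i$, and replace $d_a$ by $d_a+\varepsilon\,i(a)$.

Let $X$ have old order $\rho\ge0$. If $\gamma_{abj}$ has old weight $\rho$ and
$\gamma_{abj}(X)\ne0$, then $i(b)\le i(a)$. The inequality is strict when
$\rho>0$ and $X_{(\rho)}\in\mathfrak n$. There are finitely many weights and
orders, so for small $\varepsilon>0$ the weights below $\rho$ stay below $\rho$.
Thus the new basis is admissible, no order increases, and some order decreases.

\medskip
\noindent{\bf Step 4: termination.} Choose a basis $X_1,\dots,X_m$ of $\cD/\cD_0$
adapted to the filtration by order, so that $I=\sum\ord X_i$. Keep $\theta_a$,
$X_i$ and the space $\cD_0$ fixed. Let $d_a$ and $\rho_i\in[0,1]$ vary subject to
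\[
j+d_b-d_a\le\rho_i\ \text{ if }\gamma_{abj}(X_i)\ne0,\qquad
j+d_b-d_a\le0\ \text{ if }\gamma_{abj}|_{\cD_0}\ne0 .
\]
Each solution gives an admissible basis with $I\le\sum\rho_i$ and no larger $m$.
Minimise $\sum\rho_i$. This linear programme has $r+m$ unknowns, coefficients
$0,\pm1$ and integer constants. By Cramer's rule its minimum lies in
$Q^{-1}\mathbb Z$, where $Q$ depends only on $r$ and the initial value of $m$.
Alternating this minimisation with Step 3 gives a strictly decreasing sequence
of non-negative minima in $Q^{-1}\mathbb Z$. So the process stops, at a basis
with $\mathfrak n=0$. This basis is canonical, and $m\le r$ by Step 2.

For a canonical basis, fields of order zero preserve a filtration by
finite-dimensional spaces, so they lie in $\Z$. If $X$ has positive order, its
symbol is not nilpotent. The weights of $L_X^k\theta_a$ are then unbounded for
some $a$, and $X\notin\Z$.
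\end{proof}

\section{Equations corresponding to Hamiltonian operators}\label{sec:pde}

By a conservation law of a system of PDEs we mean a closed horizontal form
$h_idy^i$, modulo exact ones. Local Casimirs are germs of densities $h$ with
$P\,\delta h/\delta u=0$, modulo total derivatives.

\begin{theorem}\label{leaves}
Let $P$ be a Hamiltonian operator of corank $r$. Near a generic jet there are
functions $y^1,\dots,y^m$, $w^1,\dots,w^q$ of finite order, with $m\le r$, and an
involutive system
\begin{equation}\label{E}
\E:\qquad \frac{\partial w^\alpha}{\partial y^i}=f^\alpha_i(y,w,v)
\end{equation}
with Cartan characters $(r,0,\dots,0)$, where $v^1,\dots,v^r$ are $r$ of the
first derivatives, such that the following hold.
\begin{itemize}
\item[(a)] The jet space is locally the product of the infinite prolongation
$\E^\infty$ and a space with coordinates $z^1,z^2,\dots$. The distribution $\Z$ is
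spanned by the $\partial/\partial z^a$, and $\cD$ is spanned by $\Z$ and the total
derivatives $D_i$. In particular, $\E^\infty$ depends only on $P$.
\item[(b)] For each analytic germ $u(x)$, the curve $(y,w,v)(x)$ lies on a unique
germ of a solution of $\E$. A germ of an analytic family $u(x,t)$ satisfies
$u_t=P\psi$ for some analytic $\psi(x,t)$ if and only if all its curves lie on one
solution. The germs $u(x)$ lying on a given solution are the solutions of a
system of ODEs containing $n-r$ arbitrary functions of $x$.
\item[(c)] The map $h_idy^i\mapsto h_iy^i_x$ embeds the conservation laws of $\E$
into the local Casimirs of $P$. The image has finite codimension, at most the sum
of the orders of the $\ell_i$ in \eqref{diag}. For $P$ of order zero the map is
bijective.
\end{itemize}
For $r=0$ the space $\E^\infty$ is understood to be a point.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{leaves}]
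{\bf The system.} Let $r\ge1$. Take a canonical basis, and let $\Theta\subset N$
consist of the forms of weight at most $\max d_a$. This is a Pfaffian system on a
finite jet space. By the last paragraph of the previous proof, a field $X\in\cD$
preserves $\Theta$ if and only if $X\in\Z$.

Shrink $U$ so that the ranks involved are constant. By Cartan's retraction
theorem \cite[Ch.~II]{BCG}, the Cauchy characteristics of $\Theta$ form an
integrable distribution. Let $y^i,w^\alpha$ be a complete set of its first
integrals. Their differentials, together with $N$, span the annihilator of $\Z$.
We name them so that $dy^1,\dots,dy^m$ form a basis of this annihilator modulo
$N$.

For a function $f$ with $df\in N+\sum\A\,dy^i$, define $D_if$ by
$df-D_if\,dy^i\in N$. Then $d(D_if)\wedge dy^i=0$ in $\Lambda^2\bO$. By Cartan's
lemma, $D_if$ is again such a function, and the $D_i$ commute. So we have
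functions $w_I=D_Iw$, and forms
\[
\omega_I=dw_I-w_{Ii}\,dy^i\in N,\qquad L_X\omega_I=X(y^i)\,\omega_{Ii}\quad(X\in\cD).
\]
Let $\Theta_l$ be spanned by the $\omega_I$ with $|I|\le l$. As
$\Theta\subset\Theta_0$, these modules exhaust $N$, and Lemma \ref{nonchar} applies
to them. Replace $w$ by a maximal set of the $w_I$, $|I|\le l$, that are
independent together with $y$, where $l$ is large. Then
$\Theta_l/\Theta_{l-1}$ has rank $r$ for all $l\ge1$, and
$D:\Theta_0\to\Theta_1/\Theta_0$ is onto. After shrinking $U$, the first
derivatives of $w$ are functions of $y$, $w$ and $r$ of these derivatives. This
is \eqref{E}. Surjectivity means that
\begin{equation}\label{rank}
\text{the $q\times r$ matrix }\ y^i_x\,\partial f^\alpha_i/\partial v^a\ \text{ has rank $r$ on $U$.}
\end{equation}

By \eqref{rank} and the formula for $L_X\omega_I$, we have
$\Theta_{l+1}=\Theta_l+D\Theta_l$ over $\A$ for all $l$. Thus $\Theta_l$ is
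generated by the $\omega^\alpha$ and the forms $D^j(dv^a-D_iv^a\,dy^i)$, $j<l$.
These forms are independent over $K$, and together they generate the direct
summand $N$ of $\Omega$. So they are independent at every point. In other words,
$(y,w_I)_{|I|\le l}$ has constant rank $m+q+lr$.

The tableau of \eqref{E}, spanned by the matrices
$\partial f^\alpha_i/\partial v^a$, has dimension $r$. By \eqref{rank} its
characters are $(r,0,\dots,0)$. The functions $D_iv$ provide an $r$-dimensional
family of integral elements over each point of the image of $U$. Hence Cartan's
test \cite[Ch.~IV]{BCG} is satisfied, $\E$ is involutive, and $U$ maps
submersively to each of its prolongations.

\medskip
\noindent{\bf (a)} Let $\bO_k\subset\bO$ be spanned by $dx$ and the $du^i_j$,
$j\le k$. For $k\ge1$, the map $D:\bO_k/\bO_{k-1}\to\bO_{k+1}/\bO_k$ is onto. So
these quotients have rank $n-r$ for all $k\ge k_0$, where we take $k_0$ larger
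than the orders of the $y^i$. After shrinking $U$, complete the $dy^i$ to a basis
of $\bO_{k_0-1}$ by differentials of jet coordinates. Add the $du^i_j$,
$j\ge k_0$, for $n-r$ suitable values of $i$. We obtain a basis $dy^i,dz^a$ of
$\bO$ over $\A$. Together with the above basis of $N$, it shows that the $z^a$ and
coordinates on $\E^\infty$ are local coordinates on $U$. In them $N$ is the
module of contact forms of $\E^\infty$, which proves (a).

\medskip
\noindent{\bf (b)} The curve $(y,w,v)(x)$ is an integral curve of $\Theta_0$, and
it is non-characteristic by \eqref{rank}. The Cartan--K\"ahler theorem
\cite[Ch.~III]{BCG} gives a solution $W(y)$ containing it. Put
$\Delta_I=w_I-\partial_IW(y)$. On the curve, $\Delta_I=0$ for $|I|\le1$. Suppose
this holds for $|I|\le l$. For $|I|=l$, the matrix $\Delta^\alpha_{Ii}$ then lies
in the tableau and annihilates $y_x$, so it vanishes by \eqref{rank}. Thus all
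$\Delta_I$ vanish on the curve, and $W$ is unique.

By \eqref{solv}, a family satisfies $u_t=P\psi$ if and only if $N$ pulls back to
zero on the $(x,t)$-plane. This holds if all curves lie on one solution, since
$\Theta_0$ generates $N$. Conversely, suppose that it holds, and let $W$ contain
the curve $t=0$. Then $d\Delta_I=\Delta_{Ii}dy^i$ on the plane, and all $\Delta_I$
vanish at the base point. Their Taylor series are zero, so they vanish
identically.

The germs lying on $W$ are the trajectories of $D$ on the submanifold
$w_I=\partial_IW(y)$. In the coordinates of (a), this is a system of ODEs in
normal form for $y$ and the $z^a$ of order less than $k_0$. Its right-hand side
contains the $n-r$ chosen coordinates $u^i_{k_0}$ as arbitrary functions.

\medskip
\noindent{\bf (c)} For a density $h$ put $g=R^*\,\delta h/\delta u$, so that
$\delta h\equiv\sum g_i\eta_i$ modulo $D\bO_v$. By \eqref{diag} and $P^*=-P$, the
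density $h$ is a Casimir if and only if $\ell_i^*g_i=0$ for all $i$. Hence the
Casimirs with $g=0$ have codimension at most the sum of the orders of the
$\ell_i$. For $P$ of order zero this sum is zero.

If $g=0$, then $\delta h=D\beta$ with $\beta\in\bO_v$. The form
$\varpi=h\,dx+\beta$ satisfies $i_Dd\varpi=D\beta-\delta h=0$. So $d\varpi$ lies in
$\Lambda^2\bO_v$ and is annihilated by $D$. But $\bO_v$ is free, so $D$ is
injective on it and on its exterior square, as the terms of highest order show.
Hence $d\varpi=0$. Conversely, a closed $\varpi\in\bO$ gives a density
$h=\varpi(D)$ with $g=0$. If $h=Df$, then $\varpi-df$ is closed and vertical. It is
thus annihilated by $D$, and is zero. So the Casimirs with $g=0$ form the first
cohomology of $(\Lambda\bO,d)$. By the Poincar\'e lemma in the finitely many $z^a$
involved, this is the space of conservation laws of $\E$.
\end{proof}

\section{Classification results}\label{sec:class}

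\subsection{The master equation}

Call $N\subset\Omega_v$ a \emph{Frobenius submodule} if it is generated by part of
an $\A[D]$-basis $\eta_i,\theta_a$, namely by the $\theta_a$, and if
$dN\subset N\wedge\Omega$. Define $\cD$, $\bO$ and $R$ as before. Only these
properties were used for Theorem \ref{leaves}(a), so every Frobenius submodule
comes from a system \eqref{E}.

Write elements of $\cC=\cD\oplus\A^s\oplus\bO$ as $a=(X,c,b)$, and put
\begin{gather*}
\ip a{a'}=c\cdot c'+b(X')+b'(X),\\
[a,a']_0=\bigl([X,X'],\ Xc'-X'c,\ L_Xb'-i_{X'}db+c'\cdot dc\bigr).
\end{gather*}
Let $T\in\Lambda^3(\bO\oplus\A^s)$ be a 3-form in the arguments $(X,c)$. Define
the twisted bracket by
\[
\ip{[a,a']}{a''}=\ip{[a,a']_0}{a''}+T(a,a',a'').
\]
Both brackets have vector component $[X,X']$, and both satisfy
\begin{equation}\label{axioms}
\begin{gathered}
[a,a']+[a',a]=(0,0,d\ip a{a'}),\\
X\ip{a'}{a''}=\ip{[a,a']}{a''}+\ip{a'}{[a,a'']}.
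\end{gathered}
\end{equation}
The standard bracket $[\,,]_0$ also satisfies the Jacobi identity. For the twisted
one,
\begin{equation}\label{jac}
\ip{[a_1,[a_2,a_3]]-[[a_1,a_2],a_3]-[a_2,[a_1,a_3]]}{a_4}
=\Bigl(dT-\tfrac12\sum T_\alpha\wedge T_\alpha\Bigr)(a_1,a_2,a_3,a_4).
\end{equation}
Indeed, \eqref{axioms} turns the terms linear in $T$ into Cartan's formula for
$dT$. The quadratic terms are the sum over $\alpha$ of
\[
-T_\alpha(a_1,a_2)T_\alpha(a_3,a_4)+T_\alpha(a_1,a_3)T_\alpha(a_2,a_4)
-T_\alpha(a_1,a_4)T_\alpha(a_2,a_3).
\]
So $\cC$ is a Courant algebroid if and only if $T$ solves \eqref{master}, where $d$
is now the differential along $\cD$.

\subsection{The general solution of the Jacobi identity}

Put $\sigma=(D,0,0)$. For $\eta,\eta'\in\A^{n-r}$ and $c,c'\in\A^s$, set
$a=(X_{R\eta},c,0)$ and $a'=(X_{R\eta'},c',0)$. The formula
\begin{equation}\label{M}
\int(\eta',c')\cdot M(\eta,c)\,dx=\int\bigl(c'\cdot Dc+T(\sigma,a,a')\bigr)dx
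\end{equation}
defines a skew-adjoint matrix differential operator $M$ of size $n-r+s$. We call
$T$ \emph{non-degenerate} if $M$ has an inverse that is a differential operator.

\begin{theorem}\label{general}
Let $N$ be a Frobenius submodule and $T$ a non-degenerate solution of the master
equation. Then
\begin{equation}\label{P}
P=(R\ \ 0)\;M^{-1}\begin{pmatrix}R^*\\0\end{pmatrix}
\end{equation}
is a Hamiltonian operator. Conversely, near a generic jet every Hamiltonian
operator has this form, with $N$ its conormal module.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
Every $\alpha\in\Omega_v$ can be written uniquely as $\psi\cdot\delta u+D\beta$,
with $\psi\in\A^n$ and $\beta\in\Omega_v$. For a skew-adjoint $P$, let $\Lambda$ be
the space of pairs $e=(X,\alpha)$ with $X=X_{P\psi}$. By \cite{Dor,BDK}, $P$ is
Hamiltonian if and only if $\Lambda$ is closed under the Dorfman bracket
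\[
[e,e']=([X,X'],\ L_X\alpha'-i_{X'}\delta\alpha),
\]
where $\delta$ is the vertical differential. This bracket satisfies the Jacobi
identity in the form used in \eqref{jac}.

Call $a=(X,c,b)\in\cC$ vertical if $X(x)=b(D)=0$. For such $a$, the equation
\begin{equation}\label{key}
[\sigma,a]=(0,0,\alpha)
\end{equation}
says two things. First, $[D,X]=0$, that is, $X=X_{R\eta}$ for some $\eta$. Second,
\[
c'\cdot Dc+(Db)(X')+T(\sigma,a,a')=\alpha(X')
\]
for all vertical $a'$. Integrating by parts, we see that for given $\eta,c$ there
is a form $b$ satisfying \eqref{key} if and only if
\begin{equation}\label{key2}
M(\eta,c)=(R^*\psi,0).
\end{equation}

\medskip
\noindent{\bf The direct statement.} The operator \eqref{P} is skew-adjoint. By
\eqref{key2}, a pair $(X,\alpha)$ lies in $\Lambda$ if and only if \eqref{key} holds
for some vertical $a$ with vector component $X$. For two such elements the Jacobi
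identity gives
\[
[\sigma,[a,a']]=[[\sigma,a],a']+[a,[\sigma,a']]=(0,0,L_X\alpha'-i_{X'}d\alpha).
\]
Discarding multiples of $dx$, we get \eqref{key} for the pair $[e,e']$. So
$\Lambda$ is closed, and $P$ is Hamiltonian.

\medskip
Now let $P$ be Hamiltonian, with conormal module $N$.

\medskip
\noindent{\bf Step 1: a scalar product on $\Lambda$.} There is a unique symmetric
bidifferential operator $G$ with
$\psi\cdot P\psi'+\psi'\cdot P\psi=DG(\psi,\psi')$. Put
\[
\ip e{e'}=G(\psi,\psi')+\beta(X')+\beta'(X),\qquad\nabla e=(0,D\alpha).
\]
Then $D\ip e{e'}=\alpha(X')+\alpha'(X)$ and $\ip{\nabla e}{e'}=\alpha(X')$. Also
$\nabla$ is a derivation of the bracket, and
\begin{equation}\label{axL}
\begin{gathered}
[e,e']+[e',e]=(0,D\delta\ip e{e'}),\\
X\ip{e'}{e''}=\ip{[e,e']}{e''}+\ip{e'}{[e,e'']}.
\end{gathered}
\end{equation}
After applying $D$, the second identity is the usual invariance property of the
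Dorfman bracket. One may cancel $D$, because both sides are linear differential
operators in $(\psi'',\beta'')$.

\medskip
\noindent{\bf Step 2: a map $\Lambda\to\cC$.} Let $\mathcal F$ be the $\A$-module
of linear forms in $\psi,\psi_x,\dots$, so that $G\in S^2\mathcal F$. By
\eqref{diag}, the map $b\mapsto b\circ P$ embeds $\bO_v$ in $\mathcal F$, with free
quotient. After shrinking $U$, the image of $G$ in $S^2(\mathcal F/\bO_v)$ is a sum
of squares of $s$ pointwise independent elements. Lift them to
$c^1(\psi),\dots,c^s(\psi)\in\mathcal F$. Then
\[
G(\psi,\psi')=c(\psi)\cdot c(\psi')+b_0(\psi)(X')+b_0(\psi')(X)
\]
for some $b_0\in\mathcal F\otimes\bO_v$. Hence the map
\[
e\mapsto\hat e=(X,\ c(\psi),\ b_0(\psi)+\beta)
\]
preserves scalar products. At any point, the values of $c$, of $b$ and of finitely
many components of $X$ can be prescribed freely among vertical elements, with
$\psi$ polynomial in $x$.

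\medskip
\noindent{\bf Step 3: the form $T$.} Put
\begin{align*}
T_v(e,e',e'')&=\ip{[e,e']}{e''}-\ip{[\hat e,\hat e']_0}{\hat e''},\\
S(e,e')&=\ip{\nabla e}{e'}-\ip{[\sigma,\hat e]_0}{\hat e'} .
\end{align*}
Comparing \eqref{axL} with \eqref{axioms} shows that $T_v$ is totally
skew-symmetric. So is $S$, since each of its two terms has symmetrisation
$D\ip e{e'}$.

Both expressions are scalar products of the last argument with an element of
$\cC$ whose vector component is zero. Their value at a point therefore depends on
the last argument only through the values there of $c$ and of finitely many
components of $X$. By skew-symmetry the same holds for every argument. We may thus
replace the arguments, one at a time, by elements with $\beta=0$ and $\psi$
polynomial in $x$. On these, $T_v$ and $S$ are multidifferential operators with
coefficients in $\A$. It follows that
$T_v\in\Lambda^3(\bO_v\oplus\A^s)$ and $S\in\Lambda^2(\bO_v\oplus\A^s)$.

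Set $T=T_v+dx\wedge S$. For the twisted bracket we obtain
\begin{equation}\label{hom}
[\hat e,\hat e']\equiv\widehat{[e,e']}\pmod{dx},\qquad
[\sigma,\hat e]=\widehat{\nabla e}=(0,0,\alpha).
\end{equation}
Indeed, in each case the difference has zero vector component and is orthogonal
to all $\hat e''$, so it is a multiple of $dx$. In the second case it is also
orthogonal to $\sigma$.

Brackets of $\hat e$ with multiples of $dx$, in either order, are multiples of
$dx$. The same is true of $[\sigma,f\,dx]$, and $dx$ is orthogonal to every
$\hat e$. So the 4-form \eqref{jac} vanishes on
$(\hat e_1,\hat e_2,\hat e_3,\hat e_4)$ by the Jacobi identity in $\Lambda$. It
vanishes on $(\sigma,\hat e_1,\hat e_2,\hat e_3)$ because $\nabla$ is a derivation.
Hence it is zero, and $T$ solves the master equation.

\medskip
\noindent{\bf Step 4: non-degeneracy.} Write $P\psi=R\,\eta(\psi)$. By \eqref{hom}
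and \eqref{key2} we have the operator identity
\begin{equation}\label{right}
M\bigl(\eta(\psi),c(\psi)\bigr)=(R^*\psi,0).
\end{equation}
The last $s$ rows of $M$ have the form $(D+A)c+B\eta$, where $A$ is a matrix of
functions. Let $\theta$ be the matrix with rows $\theta_a$. Since
$P\theta^*=-(\theta P)^*=0$, identity \eqref{right} gives
$(D+A)\circ c\circ\theta^*=0$. Therefore $c\circ\theta^*=0$.

Regard a point of $U$ as a formal series $u(x)$ at $x_0$. Let $(\eta_0,c_0)$ be a
formal solution of $M(\eta_0,c_0)=0$ along it. The $c^\alpha$ are independent
modulo $\bO_v$, so there is a formal $\psi$ with $\eta(\psi)=\eta_0$ and with
$c(\psi)=c_0$ at $x_0$. The difference $c(\psi)-c_0$ is annihilated by $D+A$, and
hence vanishes. Now \eqref{right} gives $R^*\psi=0$, that is, $\psi=\theta^*f$ for
some $f$. Thus $\eta_0=0$ and $c_0=0$.

So $M$ has no non-zero formal solutions. After shrinking $U$, the entries of its
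diagonal form are therefore non-zero and of order zero, and $M$ is invertible.
Formula \eqref{P} follows from \eqref{right}.
\end{proof}

\noindent{\bf Remark.} Up to isomorphism, the pair $(\cC,\sigma)$ just constructed
is independent of the choices in Step 2. It is spanned by $\sigma$, $dx$ and the
$\hat e$, and their products and brackets are determined by $P$. In particular,
the coefficient of $dx$ omitted in \eqref{hom} equals $\alpha(X')$, by
\eqref{axioms}.

\subsection{Reduction to first order}

A Courant algebroid has a \emph{current algebra} \cite{AS,Br,R}. It is generated by
functions $f$ on the base and by currents $J_a$, which are linear in the section
$a$ over functions and satisfy $J_{df}=Df$. The formulas
\begin{equation}\label{current}
\lb fg=0,\qquad\lb{J_a}{f}=Xf,\qquad
\lb{J_a}{J_{a'}}=J_{[a,a']}+\lambda\ip a{a'}
\end{equation}
define a Poisson bracket, since its skew-symmetry and Jacobi identity on
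generators are the Courant axioms. For the base $\E^\infty$, with the distribution
spanned by the $D_i$, this is \eqref{model}. Here $p_i$ and $J_\alpha$ are the
currents of $(D_i,0,0)$ and of the standard basis of $\A^s$.

\begin{theorem}\label{dirac}
Let $P$ be a Hamiltonian operator with hidden system $\E$. Near a generic jet
there is a solution $T$ of the master equation on $\E^\infty$ such that $P$ is a
Dirac reduction of the direct sum of \eqref{model} and finitely many canonical
pairs. The matrix of brackets of the constraints has an inverse that is a
differential operator.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{dirac}]
Take $T$ from Theorem \ref{general}. It involves finitely many of the coordinates
$z^a$. For large $k$, the form $T$ and the functions $x,u^i$ are therefore defined
on $\E'=\E^\infty\times\C^k$, with independent variables
$t=(y,z^1,\dots,z^k)$. So $T$ defines a Courant algebroid of finite rank over
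$\E'$. The jet space of $u$ is embedded in the phase space of its current algebra
by the functions $t,w$ and the conditions $p=J=0$.

\medskip
\noindent{\bf The reduction.} Dirac's formula \cite{Di,DKV} involves only the
variations of the constraints along the image. There, the module of variations is
\[
N\oplus\A[D]\,\delta t\oplus\A[D]\,\delta p\oplus\A[D]\,\delta J .
\]
The summand $N$ lies in the kernel of the bracket, and restricts identically to
$N\subset\Omega_v$. The variations $\delta t$ pair only with $\delta p$, and this
pairing is perfect.

The restriction $\A[D]\,\delta t\to\bO_v$ is onto, because the $u^i$ are functions
on $\E'$. After shrinking $U$, choose a basis $(\eta,\nu)$ of $\A[D]\,\delta t$ in
which $\eta$ lifts the basis of $\bO_v$ and $\nu$ is a basis of the kernel. Let
$(\pi_\eta,\pi_\nu)$ be the dual basis of $\A[D]\,\delta p$. The variations of the
constraints have the basis $\nu,\ \pi_\nu,\ (\pi_\eta,\delta J)$, where $\nu$ is
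corrected by elements of $N$.

At $p=J=0$, by \eqref{current}, the covector $X(t^i)\,\delta p_i+c\cdot\delta J$
generates a variation whose value on a second such covector is
$\int(c'\cdot Dc+T(\sigma,a,a'))\,dx$. By \eqref{M}, the matrix of brackets of the
constraints is therefore
\[
\begin{pmatrix}0&1&0\\-1&*&*\\0&*&M\end{pmatrix}.
\]
It is invertible, and the lower right block of its inverse is $M^{-1}$. Now $\eta$
pairs only with $\pi_\eta$, and $\delta u\equiv R\eta$ modulo $N$ on the image. So
Dirac's formula gives exactly \eqref{P}.

\medskip
\noindent{\bf Splitting off the canonical pairs.} We remove $z=z^k$ from $T$ by the
method of \cite{BLM}. The section $a=(\partial_z,0,0)$ satisfies
$[a,a]=[a,dz]=0$. The operator $[a,\cdot\,]$ equals $\partial_z$ plus a matrix, and
it acts as $\partial_z$ on vector components. It annihilates all $dt^i$, and is a
derivation of the bracket and of the scalar product.

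Solving a linear ODE in $z$, we find a frame that is annihilated by
$[a,\cdot\,]$ and equals the standard frame at $z=z_0$. It has the same vector
components and scalar products as the standard frame, and it contains $a$ and the
$dt^i$. In this frame the bracket is again a twisted one, with
$T'=\ip{[\cdot,\cdot]}{\cdot}$ on frame elements. Since the frame is invariant,
$T'$ contains neither $z$ nor $dz$. Repeat this for $z^{k-1},\dots,z^1$.

The brackets \eqref{current} do not depend on the frame. In the final frame they
are the direct sum of \eqref{model} and $k$ canonical pairs.
\end{proof}

In particular, operators with the same hidden system and isomorphic Courant
algebroids over it are reductions of one and the same first-order bracket, whatever
their orders and numbers of components.

\subsection{Small corank}

For $r=0$ the space $\E^\infty$ is a point. The form $T$ is constant,
\eqref{master} is the Jacobi identity of a Lie algebra with an invariant scalar
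product, and \eqref{model} is its affine Kac--Moody bracket.

For $r=1$ we have $m=1$, so $\E$ is an underdetermined system of ODEs. Every form
$h\,dy$ on it is closed. By Theorem \ref{leaves}(c), all functionals
$\int h(y,w)\,y_x\,dx$ are Casimirs. Modulo $D\Omega_v$, the variation of the
density is $y_x(dh-D_yh\,dy)$, and these forms generate $N$. Thus \emph{near a
generic jet, every Hamiltonian operator of corank one has a complete family of
local Casimirs}. By Example 5, this fails for $r=2$.

\section{Concluding remarks}

We have described all analytic Hamiltonian operators in one space variable near a
generic jet. An operator of corank $r$ determines an involutive system with at most
$r$ independent variables and a Courant algebroid, and it is a Dirac reduction of
the associated current algebra.

\begin{itemize}
\item Analyticity cannot be dropped from Theorem \ref{leaves}(b). Take the
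Cauchy--Riemann equations in Example 3. Consider a smooth real family that is
tangent to the image of $P$ and crosses the line $t=0$ transversally. It sweeps out
a holomorphic function, so the data $w(x)$ on this line must be analytic. Hence no
leaf passes through non-analytic data.

\item Our results are local, and say nothing about non-generic jets. For
homogeneous operators it would be interesting to understand the hidden system near
constant functions $u(x)$, where the rank may drop.

\item Theorem \ref{dirac} is a normal form up to Dirac reduction. We do not know
when two reductions of the same bracket \eqref{model} are related by an invertible
differential substitution.
\end{itemize}

\end{document}
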